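# Locally Rainbow Paths by Breadth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a vertex-colored digraph is $r$-rainbow if no color recurs on it within $r$ steps. Fluschnik, Kellerhals, and Renken showed how to decide in $r^{O(r+k)}\cdot \ell n^2m$ time whether there is such an $s$-$t$ path of length at most $\ell=\operatorname{dist}(s,t)+k$. We give a short, self-contained proof of this theorem and improve the running time to $r^{O(r+k)}\cdot m$. The algorithm is a single breadth-first search. It assigns a polynomial to each walk and discards the walk if that polynomial is spanned by those already kept at the same vertex. The same argument yields their algorithmic results for locally rainbow walks.

## 1 Introduction

When a route consumes resources that need time to recover, it is natural to forbid the reuse of a resource for a fixed number of steps. Fluschnik, Kellerhals, and Renken [4] model the resources as vertex colors. A walk $(v_0,\dots,v_q)$ is *$r$-rainbow* if $v_i$ and $v_j$ have different colors whenever $0<j-i\le r$.[^1] This leads to the following problem.

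> **Locally Rainbow Path**
>
> **Input:** A digraph $G$ with vertex coloring $c$, vertices $s\ne t$, and integers $r,\ell\ge 0$.
>
> **Question:** Does some $r$-rainbow path lead from $s$ to $t$ using at most $\ell$ arcs?

In **Locally Rainbow Walk**, vertices may be repeated. The *detour length* of an instance is $k:=\ell-\operatorname{dist}(s,t)$. The path problem is NP-hard for $r=2$ and also for $k=0$ [4]. The main algorithmic theorem of [4, Section 4.2] states that it can be solved in $r^{O(r+k)}\cdot\ell n^2m$ time on digraphs with $n$ vertices and $m$ arcs.

**Our contributions.** We reprove this theorem with a running time that is linear in $m$ (Theorem 6).

The proof in [4], the only one we know of, has several stages. It encodes color sequences as sets in order to apply the representative-family algorithm of Fomin et al. [5]. It then introduces partial representatives to obtain a dynamic program for short paths. Finally, it shows that distance separators cut a solution into short pieces, and assembles these by another dynamic program.

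We need none of these stages. A walk with detour length at most $k$ can revisit a vertex only within $k$ steps, so being a path is a local constraint, just like being $r$-rainbow. One explicit polynomial tests both constraints, and the only subroutine is Gaussian elimination. As a special case, we solve Locally Rainbow Walk in $O((r!)^3m)$ time, however large $\ell$ is (Theorem 1).

A side result, flagged by ★ and proved in the appendix, covers exact lengths and the bound $O((re)^{\omega r}\ell m)$ of [4, Theorem 1]. All our algorithms are deterministic. We do not revisit the hardness results of [4].

**Related work.** Our contribution lies in combining known ideas so that no decomposition of the path is required.

Keeping only a basis of the partial solutions is the principle behind representative families [5, 8, 9] and the rank-based approach [3]. Closest to our work, Jansen and Nederlof [6] prune partial colorings using a product of color differences. The first factor of our polynomial is such a product, and our count $r!$ is an instance of their rank bound. The second factor is a resultant, as in Blokhuis's proof [2] of Bollobás's theorem on set pairs. Breadth-first search with a linear independence test is Tzeng's method [11] for comparing probabilistic automata, which has its roots in work of Schützenberger [10].

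Cutting a path with a short detour into short pieces goes back to Bezáková et al. [1] and Zschoche [12]. Our replacement for this step, Observation 7, stems from a remark in [4]: an $r$-rainbow walk with detour length at most $r$ is a path. We apply that remark to the names of the vertices in place of their colors.

## 2 Preliminaries

We write $[a]:=\{1,\dots,a\}$, and $[X^a]g$ for the coefficient of $X^a$ in a polynomial $g$. Empty products equal $1$.

**Graph theory.** As in [4], the input digraph is weakly connected, so $n\le m+1$. The length $|P|$ of a walk $P$ is its number of arcs. If $P$ ends at the vertex where $Q$ starts, then $PQ$ is the walk that follows $P$ and then $Q$.

**Arithmetic.** Vertices and colors are named by numbers in $[n]$. We regard these as *nonzero* elements of the field $\mathbb F$ of integers modulo a prime in $(n,2n]$. Such a prime and a table of inverses can be computed in $O(n)$ time by standard methods. Each field operation then takes constant time on a word RAM.

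## 3 Walks

In this section we solve a walk problem with an extra integer parameter $k\ge0$. In Section 4, this parameter will be the detour length.

Call a walk $(v_0,\dots,v_q)$ *admissible* if it is $r$-rainbow and $v_i\ne v_j$ whenever $0<j-i\le k$. Subwalks of admissible walks are admissible. A *solution* is an admissible $s$-$t$ walk of length at most $\ell$. Let
$$D:=r!\binom{2k}{k}.$$

**Theorem 1.** *Suppose that $k=0$ or that every solution is a path. Then one can find a solution, or determine that there is none, in $O(D^3m)$ time. In particular, Locally Rainbow Walk can be solved in $O((r!)^3m)$ time.*

We assume the hypothesis of the theorem throughout this section.

### 3.1 Fixed-Parameter Tractability

We first describe the possible continuations of a walk by a polynomial. Let $P=(u_p,\dots,u_1,u_0)$ be a walk, indexed backwards from its end. Over $\mathbb F$, define
$$f_P:=\prod_{j=1}^{r}g_j(x_j)\cdot\prod_{j=1}^{k}h(y_j),$$
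where
$$g_j(X):=\prod_{i=1}^{\min\{p,\,r-j\}}\bigl(X-c(u_i)\bigr)\qquad\text{and}\qquad h(X):=\prod_{i=1}^{\min\{p,\,k\}}(X-u_i).$$

For a walk $Q=(w_0,w_1,\dots,w_q)$, let $f_P(Q)$ be the value of $f_P$ at $x_j=c(w_j)$ and $y_j=w_j$, where variables with index $j>q$ are set to $0$. The point of evaluation depends only on $Q$.

**Lemma 2.** *Let $P$ be an admissible $s$-$v$ walk and $Q$ an admissible $v$-$t$ walk with $|P|+|Q|\le\ell$. Then $PQ$ is a solution if and only if $f_P(Q)\neq0$.*

*Proof.* Since vertices and colors are nonzero, no factor with $j>q$ vanishes. Hence $f_P(Q)\ne0$ if and only if, for all $i\in[p]$ and $j\in[q]$,

- (a) $c(u_i)\ne c(w_j)$ whenever $i+j\le r$, and
- (b) $u_i\ne w_j$ whenever $i,j\le k$.

On $PQ$, the positions of $u_i$ and $w_j$ are $i+j$ steps apart, and every other pair of positions lies within $P$ or within $Q$. So (a) and (b) imply that $PQ$ is admissible, and thus a solution. Conversely, a solution satisfies (a) because it is $r$-rainbow, and (b) because it is a path or $k=0$. ∎

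Ordinary breadth-first search keeps one walk per vertex. We keep a family of walks whose polynomials are linearly independent.

**Algorithm 1.** Set $\mathcal K_v:=\emptyset$ for every vertex $v$, and put the walk $(s)$ into a first-in-first-out queue. While the queue is nonempty, do the following.

1. Remove its first walk $P$, and let $v$ be the last vertex of $P$.
2. If $f_P\notin\operatorname{span}_{\mathbb F}\{f_{P'}\mid P'\in\mathcal K_v\}$, then add $P$ to $\mathcal K_v$ and enqueue every admissible extension of $P$ by one arc.

Finally, return a walk of length at most $\ell$ from $\mathcal K_t$ if there is one, and return `no` otherwise.

Every enqueued walk is admissible and starts at $s$, so any returned walk is a solution. We show next that the search cannot miss all solutions, and then that it stops within the claimed time.

**Lemma 3.** *If there is a solution, then Algorithm 1 adds one to $\mathcal K_t$.*

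*Proof.* Consider all pairs $(P,Q)$ such that $PQ$ is a solution and $P$ is enqueued at some time. There is such a pair with $P=(s)$. Choose one that minimizes $|Q|$, and let $v$ be the last vertex of $P$.

Right after $P$ is processed, whether or not it was kept, $f_P$ is a linear combination of the polynomials $f_{P'}$ with $P'\in\mathcal K_v$. Each of these walks satisfies $|P'|\le|P|$, since walks leave the queue in order of nondecreasing length. By Lemma 2 we have $f_P(Q)\ne0$. Hence $f_{P'}(Q)\ne0$ for one of these $P'$, and by Lemma 2 again, $P'Q$ is a solution.

If $Q$ had an arc, then $P'$ extended by the first arc of $Q$ would be admissible and would have been enqueued. This contradicts the minimality of $|Q|$. So $Q=(t)$, and $P'\in\mathcal K_t$ is a solution. ∎

**Lemma 4.** *Algorithm 1 keeps at most $D$ walks per vertex and runs in $O(D^3m)$ time.*

*Proof.* The coefficient of $x_1^{\alpha_1}\cdots x_r^{\alpha_r}y_1^{\beta_1}\cdots y_k^{\beta_k}$ in $f_P$ is
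$$\prod_{j=1}^r[X^{\alpha_j}]g_j\cdot\prod_{j=1}^k[X^{\beta_j}]h. \tag{1}$$
It vanishes unless $\alpha_j\le r-j$ and $\beta_j\le k$ for all $j$, and it does not change when the $\beta_j$ are permuted. We therefore store $f_P$ as the vector of its coefficients with
$$0\le\alpha_j\le r-j\ \text{ for all } j\in[r]\qquad\text{and}\qquad 0\le\beta_1\le\dots\le\beta_k\le k.$$
These vectors satisfy exactly the same linear relations as the polynomials, and they have $r!\binom{2k}{k}=D$ entries. Thus $|\mathcal K_v|\le D$ for all $v$. Each arc is then used to extend at most $D$ walks, so at most $Dm+1$ walks are ever examined.

Each of them costs $O(D^2)$ time. We store a walk by its length, its last vertex, and a pointer to the walk it extends. Testing a one-arc extension for admissibility and expanding $g_r,\dots,g_1,h$ take $O((r+k+1)^2)$ time. By (1), each of the $D$ entries then takes $O(r+k+1)$ time. Both costs are within the bound, as $r+k\le D$. Finally, we maintain an echelon basis of the span at each vertex, so testing and inserting a vector takes $O(D^2)$ time. ∎

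Lemmas 3 and 4 prove Theorem 1.

### 3.2 Arbitrary and Exact Lengths

The proof above allows $\ell=\infty$. Hence $O((r!)^3m)$ time also suffices to decide whether there is an $r$-rainbow $s$-$t$ walk of any length. In [4], this question requires a separate argument based on the skew version of Bollobás's theorem.

To prescribe the length exactly, we keep one basis per vertex and length. Here $\omega>2$ is any constant such that $d\times d$ matrices can be multiplied with $O(d^\omega)$ field operations.

**Proposition 5 (★).** *Under the hypothesis of Theorem 1, the set of lengths of all solutions can be computed in $O((r+k+1)D^\omega\ell m)$ time. For $k=0$, this is $O((re)^{\omega r}\ell m)$ time.*

## 4 Paths

We now derive the main theorem.

**Theorem 6.** *Locally Rainbow Path can be solved in $O((r!)^3\,64^k\,m)$ time, and in $r^{O(r+k)}\cdot m$ time, where $k=\ell-\operatorname{dist}(s,t)$.*

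For $r\le1$, the second bound is to be read as $O(m)$. One breadth-first search computes $\operatorname{dist}(s,t)$ and rejects the instance if this exceeds $\ell$, so we may assume $k\ge0$. It remains to check the hypothesis of Theorem 1.

**Observation 7.** *If $k=\ell-\operatorname{dist}(s,t)$, then every solution is a path.*

*Proof.* Suppose that a solution $(v_0,\dots,v_q)$ has $v_i=v_j$ with $i<j$. By admissibility, $j-i>k$. Removing $v_{i+1},\dots,v_j$ leaves an $s$-$t$ walk of length less than $\ell-k=\operatorname{dist}(s,t)$, which is impossible. ∎

*Proof of Theorem 6.* Every $r$-rainbow path is admissible. By Observation 7, the solutions are therefore exactly the $r$-rainbow $s$-$t$ paths of length at most $\ell$, and Theorem 1 applies. Since $D\le r!\,4^k$, this gives the first bound.

For $r\ge2$, the second bound follows from $(r!)^3\,64^k\le r^{3r+6k}$. For $r\le1$, ordinary breadth-first search solves the problem in $O(m)$ time, after deleting the arcs with equally colored endpoints if $r=1$. ∎

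Using Proposition 5 in place of Theorem 1 also handles paths of length exactly $\ell$, in $r^{O(r+k)}\cdot\ell m$ time for $r\ge2$.

## 5 Conclusion

Under a bound on the detour length, both the color constraint and the ban on repeated vertices concern only a short window of the walk. The polynomials that describe this window span a space of dimension at most $r!\binom{2k}{k}$, so breadth-first search needs to keep no more than that many walks per vertex.

We have not tried to optimize the dependence on $r$ and $k$. In particular, Gaussian elimination ignores the product structure of the vectors in (1). It would be interesting to know whether this structure permits a deterministic algorithm whose time per arc is nearly linear in $D$.

## References

[1] I. Bezáková, R. Curticapean, H. Dell, and F. V. Fomin. Finding detours is fixed-parameter tractable. *SIAM Journal on Discrete Mathematics* 33(4), 2019.

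[2] A. Blokhuis. Solution of an extremal problem for sets using resultants of polynomials. *Combinatorica* 10(4):393–396, 1990.

[3] H. L. Bodlaender, M. Cygan, S. Kratsch, and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Information and Computation* 243, 2015.

[4] T. Fluschnik, L. Kellerhals, and M. Renken. Locally rainbow paths. *AAAI*, 2024. arXiv:2402.12905.

[5] F. V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *Journal of the ACM* 63(4), 2016.

[6] B. M. P. Jansen and J. Nederlof. Computing the chromatic number using graph decompositions via matrix rank. *ESA*, 2018. arXiv:1806.10501.

[7] C.-P. Jeannerod, C. Pernet, and A. Storjohann. Rank-profile revealing Gaussian elimination and the CUP matrix decomposition. *Journal of Symbolic Computation* 56, 2013. arXiv:1112.5717.

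[8] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.

[9] D. Marx. A parameterized view on matroid optimization problems. *Theoretical Computer Science* 410(44), 2009.

[10] M. P. Schützenberger. On the definition of a family of automata. *Information and Control* 4, 1961.

[11] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM Journal on Computing* 21(2), 1992.

[12] P. Zschoche. Restless temporal path parameterized above lower bounds. *STACS*, 2023.

## A Additional Material for Section 3

### A.1 Proof of Proposition 5

We use fast Gaussian elimination: among $N$ given vectors in $\mathbb F^D$, one can select a basis of their span with $O(ND^{\omega-1})$ field operations [7].

Let $(s)$ be the only *candidate* of length $0$. Set $\mathcal K^0_s:=\{(s)\}$ and $\mathcal K^0_v:=\emptyset$ for $v\ne s$. For $p=1,\dots,\ell$ and each vertex $v$, the candidates are the admissible walks that extend a member of some $\mathcal K^{p-1}_u$ by an arc $(u,v)$. Let $\mathcal K^p_v$ be a subfamily whose coefficient vectors form a basis for the span of the vectors of these candidates.

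Every member of $\mathcal K^q_t$ is a solution of length $q$. Conversely, suppose that a solution of length $q$ exists. Choose one of the form $PQ$, with $P$ a candidate and $|Q|$ minimum, and let $v$ be the last vertex of $P$. As in Lemma 3, some $P'\in\mathcal K^{|P|}_v$ has $f_{P'}(Q)\ne0$, so $P'Q$ is a solution of the same length $q$. If $Q$ had an arc, appending its first arc to $P'$ would give a candidate, contradicting minimality. Hence $P'\in\mathcal K^q_t$.

For each $p$ and $v$, there are at most $D\deg^-(v)$ candidates, where $\deg^-(v)$ is the in-degree of $v$. By the proof of Lemma 4, their vectors can be computed in $O((r+k+1)D^2\deg^-(v))$ time. Selecting the basis takes $O(D^\omega\deg^-(v))$ time. Summing over $p$ and $v$ gives the first bound. For $k=0$, we have $(r+1)(r!)^\omega\le e^r r^{\omega r}\le(re)^{\omega r}$, which gives the second. ∎

[^1]: Read literally, the definition in [4] does not constrain walks shorter than $r$, although the algorithms there do. This makes no difference to the two problems. Under the literal reading, a shortest $s$-$t$ path is optimal if $\operatorname{dist}(s,t)<r$, and otherwise both definitions agree on all $s$-$t$ walks.
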